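\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\wi}{\widetilde}
\DeclareMathOperator*{\esssup}{ess\,sup}

\newtheorem{pro}{Proposition}
\newtheorem{theo}[pro]{Theorem}
\newtheorem{cor}[pro]{Corollary}
\theoremstyle{definition}
\newtheorem{deff}[pro]{Definition}

\title{On the hitting time of the equator and the separation cut-off
for Brownian motions on rotationally symmetric manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Arnaudon, Coulibaly-Pasquier and Miclo found a phase transition for the
separation cut-off of Brownian motions on high dimensional rotationally
symmetric compact manifolds. We give a short proof of their theorem, which uses
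no dual process, no spectral theory and no Laplace method. The
Chapman--Kolmogorov equation reduces the problem to the way the Brownian motion
approaches the equator, and It\^o's formula for two test functions does the
rest. The outcome is a necessary and sufficient condition for cut-off, from
which the three regimes are read off by integrating a power function.
\end{abstract}

\section{Introduction}

\subsection{Overview}

The aim of this note is to give a simple proof of the main theorem of Arnaudon,
Coulibaly-Pasquier and Miclo \cite{ACM}, recalled as Theorem~\ref{main} below.
The study of cut-off began with the work of Diaconis and Shahshahani \cite{DS}
and of Aldous and Diaconis \cite{AD} on card shuffling. For Brownian motions on
spheres, cut-off was established in total variation by Saloff-Coste \cite{SC94}
and in separation in \cite{sphere}. In \cite{ACM} the sphere is replaced by a
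rotationally symmetric manifold, and the occurrence of cut-off is shown to
depend on the flatness of the manifold at its equator. The proof there expresses
the separation as the tail of the covering time of a set-valued dual process,
constructed in \cite{CM,dual}. The first two moments of this time are iterated
integrals, which are estimated by Laplace's method, one regime after the other.
Duality also underlies the later papers \cite{BC,CP}, which obtain a sharp
window and a limit profile for spheres and projective spaces. We do not address
these refinements.

Our proof has two steps, common to all regimes. First, the heat kernel from a
pole is monotone along the meridians. Together with the Chapman--Kolmogorov
equation, this bounds the separation at time $2t$, from both sides, by the
probabilities of simple events at time $t$. Second, these probabilities are
estimated by It\^o's formula. We get explicit bounds in every dimension
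(Proposition~\ref{bounds}) and a criterion for cut-off which assumes no
expansion at the equator (Theorem~\ref{crit}). In particular, the critical case
does not need the $C^3$ regularity under which it is worked out in \cite{ACM}.
Besides stochastic calculus, we take for granted only the basic properties of
Brownian motion listed in Section~\ref{radial}.

Several ideas come from earlier work. The heuristic that separation takes twice
the time needed to reach the equator is stated in \cite{ACM}. That paper also
applies It\^o's formula to the solution of a Poisson equation (for the dual
process), and uses a variant of \eqref{mills} below. For finite chains, hitting
times of a central state were used to study cut-off by Ding, Lubetzky and Peres
\cite{DLP} and by Chen and Saloff-Coste \cite{CSC}. Closest to our first step,
Hermon, Lacoin and Peres \cite{HLP} relate separation to the sum of two such
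times. The second inequality of Proposition~\ref{compare} is a version of the
classical comparison of separation at time $2t$ with total variation at time
$t$, see \cite[Lemma 19.3]{LPW}. The monotonicity of the heat kernel, which we
reprove, goes back to Cheeger and Yau \cite{CY}. Our criterion is an explicit
counterpart of the spectral criteria of Diaconis and Saloff-Coste \cite{DSC} for
birth and death chains and of Fill and Lyzinski \cite{FL} for diffusions.
Finally, a similar dichotomy between non-degenerate and degenerate potentials is
known in total variation for small noise diffusions on the line \cite{BJ,BCJ}.

\subsection{Geometric framework}

Fix $L>0$ and put $\ell:=L/2$. Throughout, the weight
$f:[0,L]\to\mathbb{R}_+$ is $C^1$ on $[0,L]$ and $C^2$ on
$[0,L]\setminus\{\ell\}$, and it satisfies
\begin{equation}\label{H}
\left\{
\begin{array}{l}
f(r)\sim r\ \text{ as } r\to0,\\
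f(L-r)=f(r)\ \text{ for } r\in[0,L],\\
f'>0\ \text{ and }\ f''\le 0\ \text{ on } [0,\ell).
\end{array}
\right.
\end{equation}
In \cite{ACM} the even derivatives of $f$ are also required to vanish at $0$ and
$L$, which we will not use. For $n\ge2$, the manifold $M^n_f$ is obtained from
$[0,L]\times\mathbb{S}^{n-1}$, with the metric
$dr^2+f^2(r)\,g_{\mathbb{S}^{n-1}}$, by collapsing $\{r=0\}$ and $\{r=L\}$ to
two poles $\wi0$ and $\wi L$. Its normalized volume is denoted by $\cU_n$. The
rotations of $\mathbb{S}^{n-1}$ act by isometries, and so does the reflection
$r\mapsto L-r$ across the equator $\{r=\ell\}$.

\begin{deff}
The Brownian motion $X_n$ is the diffusion on $M^n_f$ started at $\wi0$ whose
generator is the Laplace--Beltrami operator $\Delta$ (without a factor $1/2$).
\end{deff}

\subsection{Cut-off phenomenon}

Let $p_t(x,x')$ be the transition density of the Brownian motion with respect to
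$\cU_n$. The separation discrepancy between the law of $X_n(t)$ and $\cU_n$ is
\[
\fs_n(t):=\esssup_{x\in M^n_f}\,\bigl(1-p_t(\wi0,x)\bigr)\in[0,1].
\]
Let $0<w_n\le a_n$. As in \cite{ACM}, the family $(X_n)_{n\ge2}$ has a
\emph{cut-off in separation at time $a_n$ with window $w_n$} if
\[
\forall\,c>0,\quad \lim_{n\to\infty}\fs_n(a_n+cw_n)=0,
\qquad\quad
\forall\,c\in(0,1),\quad \lim_{n\to\infty}\fs_n(a_n-cw_n)=1.
\]
When no window is mentioned, $w_n=a_n$ is understood.

\subsection{Heat kernel and radial process}\label{radial}

For $t>0$, the kernel $p_t$ is continuous, symmetric and invariant under
isometries, and it satisfies the Chapman--Kolmogorov equation. These standard
facts do not require $f$ to be smooth: the metric is continuous, hence
comparable to a smooth one, so the Nash--Moser theory applies, see e.g.\
\cite{SC92}.

For a point $x$ with radial coordinate $r$, let $\eta(x):=\ell-r$ be its height
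above the equator. The image $\mu$ of $\cU_n$ by $\eta$ has an even density $m$
on $[-\ell,\ell]$, proportional to $f^{n-1}(\ell-y)$. For $|y|<\ell$, set
\[
v(y):=\frac{f'(\ell-y)}{f(\ell-y)},\qquad
b(y):=(n-1)v(y)=-\frac{m'(y)}{m(y)}.
\]
By the expression of $\Delta$ in polar coordinates, $Y_t:=\eta(X_n(t))$ is a
one-dimensional diffusion with generator $\cA:=\partial_y^2-b\,\partial_y$:
\[
dY_t=\sqrt2\,dB_t-b(Y_t)\,dt,\qquad Y_0=\ell,
\]
where $B$ is a standard real Brownian motion. As $n\ge2$, the poles are not
visited at positive times, so $Y_t\in(-\ell,\ell)$ for all $t>0$. We write
$\PP_y$ for the law of this diffusion started at $y$, and $\PP=\PP_\ell$. The
hitting time of the equator is
\[
T:=\inf\{t\ge0\,:\,Y_t=0\}.
\]

\subsection{Outline of the paper and main result}

Section~\ref{prelim} characterizes the cut-off for every weight satisfying
\eqref{H}. Section~\ref{appli} applies this characterization to prove the
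following result.

\begin{theo}[Arnaudon, Coulibaly-Pasquier and Miclo \cite{ACM}]\label{main}
Let $f$ satisfy \eqref{H}. Suppose that, for some $\alpha>-1$ and $C>0$,
\begin{equation}\label{flat}
f''(L/2-y)=-C|y|^\alpha+o(|y|^\alpha)\qquad\text{as } y\to0,\ y\neq0.
\end{equation}
\begin{itemize}
\item If $\alpha\in(-1,0)$, then $(X_n)_{n\ge2}$ has a cut-off in separation at
time $C_1/n$, where
\[
C_1=2\int_0^{L/2}\frac{f(r)}{f'(r)}\,dr.
\]
\item If $\alpha=0$, then $(X_n)_{n\ge2}$ has a cut-off in separation at time
$C_2\ln(n)/n$, where
\[
C_2=\frac{f(L/2)}{C}.
\]
\item If $\alpha>0$, then $(X_n)_{n\ge2}$ has no cut-off in separation.
\end{itemize}
\end{theo}

\section{Preliminary results}\label{prelim}

By \eqref{H}, the function $b$ is continuous and increasing on $[0,\ell)$, with
$b(0)=0$ and $b(y)\to\infty$ as $y\to\ell$. We can therefore define a length
$\delta_n\in(0,\ell)$ and a time $\theta_n$ by
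\begin{equation}\label{scales}
\delta_n\,b(\delta_n)=1,\qquad\quad
\theta_n:=\int_{\delta_n}^{\ell}\frac{dy}{b(y)}.
\end{equation}
Thus $\delta_n$ is the height at which the drift and the noise balance, and
$\theta_n$ is the time that the drift alone would take to bring $Y$ down to that
height. We often omit the index $n$.

We begin with the Poisson equation associated with $T$.

\begin{pro}\label{poisson}
There is a function $u\in C([0,\ell])\cap C^2([0,\ell))$ such that $u(0)=0$ and
\[
\cA u=-1,\qquad 0\le u'\le2\delta,\qquad
\theta-\delta^2\le u(\ell)-u(\delta)\le\theta.
\]
Moreover, $\mu([0,\delta])\ge1/4$.
\end{pro}

\begin{proof}
Put $g(y):=\mu([y,\ell])/m(y)$ for $y\in[0,\ell)$, and $u(y):=\int_0^yg$. Then
$g'=bg-1$, that is, $\cA u=-1$. Since $b$ is increasing and $bm=-m'$,
\begin{equation}\label{mills}
0\le b(y)g(y)\le\frac1{m(y)}\int_y^\ell b(z)m(z)\,dz=1.
\end{equation}
Hence $-1\le g'\le0$ and $g(\delta)\le\delta$, so that
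$0\le g\le g(0)\le2\delta$. As $1/b\le\delta$ on $[\delta,\ell)$,
\[
\theta-\bigl(u(\ell)-u(\delta)\bigr)
=\int_\delta^\ell\Bigl(\frac1b-g\Bigr)
=\int_\delta^\ell\frac{-g'}{b}
\ \in\ [0,\delta g(\delta)]\ \subset\ [0,\delta^2].
\]
Finally, $m$ decreases on $[0,\ell]$, so
$\mu([\delta,\ell])=g(\delta)m(\delta)\le\delta m(\delta)\le\mu([0,\delta])$.
These two masses add up to $1/2$, which gives the last claim.
\end{proof}

The next result takes the place of the dual process.

\begin{pro}\label{compare}
For all $t>0$,
\[
\fs_n(t)\ge\PP[T>t],\qquad
\fs_n(2t)\le2\,\PP[T>t],\qquad
1-\fs_n(2t)\le8\,\PP[Y_t\le\delta].
\]
\end{pro}

\begin{proof}
By invariance under the rotations and the reflection, there is a continuous
function $h_t$ on $[-\ell,\ell]$ such that
\[
p_t(\wi0,x)=h_t(\eta(x)),\qquad p_t(\wi L,x)=h_t(-\eta(x)).
\]
It is the density of $Y_t$ with respect to $\mu$. The symmetry and continuity of
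$p_t$ give
\[
h_t(y)=\lim_{\varepsilon\to0_+}
\frac{\PP_y[Y_t>\ell-\varepsilon]}{\mu((\ell-\varepsilon,\ell])}.
\]
The numerator is non-decreasing in $y$: two copies of $Y$, run independently
until they meet and together afterwards, keep their initial order. So $h_t$ is
non-decreasing, and $1-\fs_n(t)=h_t(-\ell)$.

Let $q:=\PP[T\le t]$. By the strong Markov property at $T$ and the reflection
symmetry, $Y_t$ is as likely to be negative as positive on $\{T\le t\}$. It is
positive on $\{T>t\}$, and its law has no atom. Therefore
\begin{equation}\label{refl}
q=2\,\PP[Y_t<0]=2\int_0^\ell h_t(-y)\,\mu(dy).
\end{equation}
In other words, $q$ is the $\mu$-average of $h_t$ over $[-\ell,0]$, and so
$h_t(-\ell)\le q\le h_t(0)$. The left inequality is the first claim.

The Chapman--Kolmogorov equation gives
\[
1-\fs_n(2t)=p_{2t}(\wi0,\wi L)=2\int_0^\ell h_t(y)\,h_t(-y)\,\mu(dy).
\]
In this integral $h_t(y)\ge h_t(0)\ge q$. By \eqref{refl}, it follows that
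$\fs_n(2t)\le1-q^2\le2(1-q)$, the second claim. We also have
$h_t(-y)\le h_t(0)$ and $\int h_t\,d\mu=1$, whence
\[
1-\fs_n(2t)\le2h_t(0)\le\frac{2}{\mu([0,\delta])}\int_0^\delta h_t\,d\mu
\le8\,\PP[Y_t\le\delta].\qedhere
\]
\end{proof}

It remains to estimate these probabilities.

\begin{pro}\label{bounds}
For all $n\ge2$ and $t>0$,
\begin{align}
\fs_n(2t)&\le\frac{16\,\delta^2t}{(t-\theta-2\delta^2)^2}
&&\text{if } t>\theta+2\delta^2,\label{late}\\
1-\fs_n(2t)&\le\frac{64\,\delta^2t}{(\theta-\delta^2-t)^2}
&&\text{if } t<\theta-\delta^2,\label{early}\\
\fs_n(t)&\ge\exp(-\pi^2t/\delta^2).\label{slow}
\end{align}
\end{pro}

\begin{proof}
Apply It\^o's formula to the function $u$ of Proposition~\ref{poisson} between
the times $\varepsilon\wedge T$ and $t\wedge T$, and let $\varepsilon\to0_+$. We
get
\[
u(Y_{t\wedge T})=u(\ell)-t\wedge T+N_t,\qquad
N_t:=\sqrt2\int_0^{t\wedge T}u'(Y_s)\,dB_s,
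\]
with $\EE[N_t^2]\le8\delta^2t$. On $\{T>t\}$, since $u\ge0$ and
$u(\delta)\le2\delta^2$,
\[
N_t\ge t-u(\ell)\ge t-\theta-2\delta^2.
\]
On $\{Y_t\le\delta\}$, since $Y_{t\wedge T}\in[0,\delta]$ and $u$ is
non-decreasing,
\[
-N_t\ge u(\ell)-u(\delta)-t\ge\theta-\delta^2-t.
\]
Chebyshev's inequality and Proposition~\ref{compare} give \eqref{late} and
\eqref{early}.

For \eqref{slow}, put $\lambda:=\pi^2/\delta^2$. Let
$\varphi(y):=1-\cos(\pi y/\delta)$ on $[0,\delta]$ and $\varphi:=2$ on
$[\delta,\ell]$. On $[0,\delta)$ we have $\varphi''+\lambda\varphi=\lambda$, and
$b\varphi'\le\pi/\delta^2\le\lambda$ because $0\le b\le1/\delta$. So
$\cA\varphi+\lambda\varphi\ge0$ there, and the same is obvious on
$(\delta,\ell)$. As $\varphi$ is $C^1$ with a Lipschitz derivative, It\^o's
formula applies (see \cite[Chapter VI, \S1]{RY}). It shows that
$e^{\lambda(t\wedge T)}\varphi(Y_{t\wedge T})$ is a submartingale. Since
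$\varphi(0)=0$ and $\varphi\le2$,
\[
2=\varphi(\ell)\le\EE\bigl[e^{\lambda(t\wedge T)}\varphi(Y_{t\wedge T})\bigr]
\le2e^{\lambda t}\,\PP[T>t]\le2e^{\lambda t}\,\fs_n(t).\qedhere
\]
\end{proof}

These three bounds characterize the cut-off.

\begin{theo}\label{crit}
Under \eqref{H}, the family $(X_n)_{n\ge2}$ has a cut-off in separation if and
only if
\[
\lim_{n\to\infty}\theta_n/\delta_n^2=\infty.
\]
In that case the cut-off holds at any time $a_n\sim2\theta_n$. More precisely,
it holds at time $a_n$ with window $w_n\le a_n$ as soon as
\begin{equation}\label{window}
|a_n-2\theta_n|+\delta_n\sqrt{\theta_n}=o(w_n).
\end{equation}
\end{theo}

\begin{proof}
Assume that $\theta_n/\delta_n^2\to\infty$ and that \eqref{window} holds; the
latter is automatic when $w_n=a_n\sim2\theta_n$. For $2t=a_n\pm cw_n$ we have
$t=O(\theta_n)$ and $t-\theta_n\sim\pm cw_n/2$, while $\delta_n^2=o(w_n)$. Use
\eqref{late} for the sign $+$ and \eqref{early} for the sign $-$. Both bounds
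are $O(\delta_n^2\theta_n/w_n^2)=o(1)$, which proves the cut-off.

Assume now that $\theta_n/\delta_n^2$ is bounded along a subsequence, to which
we restrict ourselves. By \eqref{late}, there is a constant $K$, independent of
$n$, such that $\fs_n(t)\le1/2$ for all $t\ge K\delta_n^2$. If there were a
cut-off at time $a_n$, then $\fs_n(a_n/2)\to1$ would force $a_n<2K\delta_n^2$
for large $n$. But then $\fs_n(2a_n)\ge e^{-4\pi^2K}$ by \eqref{slow}, which
contradicts $\fs_n(2a_n)\to0$.
\end{proof}

\section{Application to the phase transition}\label{appli}

We only have to evaluate the two quantities defined in \eqref{scales}.

\begin{pro}\label{asymp}
Assume \eqref{H} and \eqref{flat}, and put $\kappa:=C/((1+\alpha)f(\ell))$. Then
$\delta_n\sim(\kappa n)^{-1/(2+\alpha)}$ and
\[
2\theta_n\sim
\begin{cases}
C_1/n&\text{if }\alpha\in(-1,0),\\
C_2\ln(n)/n&\text{if }\alpha=0,\\
2\delta_n^2/\alpha&\text{if }\alpha>0.
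\end{cases}
\]
\end{pro}

\begin{proof}
Since $f'(\ell)=0$, integrating \eqref{flat} gives $v(y)\sim\kappa y^{1+\alpha}$
as $y\to0_+$. The relation $\delta_nv(\delta_n)=1/(n-1)$ shows first that
$\delta_n\to0$, and then that $\kappa n\delta_n^{2+\alpha}\to1$. As $1/v$ is
bounded on $[\varepsilon,\ell)$ for every $\varepsilon>0$,
\[
(n-1)\theta_n=\int_{\delta_n}^\ell\frac{dy}{v(y)}\sim
\begin{cases}
\int_0^\ell dy/v(y)=C_1/2<\infty&\text{if }\alpha\in(-1,0),\\[1mm]
\kappa^{-1}\ln(1/\delta_n)\sim C_2\ln(n)/2&\text{if }\alpha=0,\\[1mm]
(\alpha\kappa)^{-1}\delta_n^{-\alpha}\sim n\delta_n^2/\alpha&\text{if }\alpha>0,
\end{cases}
\]
which is the announced result.
\end{proof}

The windows obtained in \cite{ACM} for smoother weights follow at no extra cost.

\begin{cor}
Assume \eqref{H}, with $f$ of class $C^3$ and $C:=-f''(\ell)>0$. There is a
cut-off in separation at time $a_n=C_2\ln(n)/n$ with any window $w_n\le a_n$
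such that $\sqrt{\ln n}/n=o(w_n)$.
\end{cor}

\begin{proof}
Here $\alpha=0$ and $1/v(y)-C_2/y$ is bounded on $(0,\ell)$. Since $\delta_n$ is
of order $n^{-1/2}$, we get $2\theta_n=a_n+O(1/n)$. Thus
$\theta_n/\delta_n^2\to\infty$ and $\delta_n\sqrt{\theta_n}=O(\sqrt{\ln n}/n)$,
and Theorem~\ref{crit} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By Proposition~\ref{asymp}, the ratio $\theta_n/\delta_n^2$ is of order
$n^{-\alpha/(2+\alpha)}$ if $\alpha\in(-1,0)$, and of order $\ln n$ if
$\alpha=0$. In both cases it tends to infinity, so Theorem~\ref{crit} gives a
cut-off, at time $C_1/n$ and $C_2\ln(n)/n$ respectively. If $\alpha>0$, the
ratio tends to $1/\alpha$, so by Theorem~\ref{crit} there is no cut-off.
\end{proof}

\end{document}
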